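\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\mathsf{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\n}[1]{\| #1 \|}

\title{A direct proof of the 1-covering property for monotone
neutral functional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mu\~noz-Villarragut, Novo and Obaya
that the omega-limit sets of uniformly stable monotone neutral equations with
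infinite delay are copies of the base. The intermediate value theorem, applied
along a segment of initial data, shows that a minimal set has a one-point
fiber. Uniform stability then carries this property to all the fibers. The
neutral operator is not inverted, and no convergence theorem for retarded
equations or structure theorem for stable sets is used. Finally, we show that
the componentwise separating property follows from the other hypotheses.
\end{abstract}

\noindent{\bf Key words.} Skew-product semiflows, copies of the base, neutral
equations, infinite delay, monotonicity, uniform stability

\smallskip
\noindent{\bf AMS subject classifications.} 37B55, 34K40, 37C65

\section{Introduction}\label{intro}
Jiang and Zhao~\cite{JZ} proved that the relatively compact trajectories of a
monotone and uniformly stable skew-product semiflow with a componentwise
separating property converge to copies of the base. For a differential
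equation, this says that the solutions inherit asymptotically the recurrence
of the coefficients. Novo, Obaya and Sanz~\cite{NOS} extended the result to
retarded equations with infinite delay. Mu\~noz-Villarragut, Novo and
Obaya~\cite[Theorem~4.6]{MNO} obtained it for neutral functional differential
equations (NFDEs) with infinite delay and stable $D$-operator, and based on it
their analysis of compartmental systems. Later versions, for exponential
orderings and non-autonomous operators, are discussed in Novo
{\it et al.}~\cite{NOV}.

The proof in~\cite{MNO} has three layers. First, a series of estimates for the
equation $Dx_t=h(t)$ shows that the convolution operator $\widehat D$ is
invertible, with an inverse which is continuous for two topologies. This turns
the NFDE into a retarded equation, to which Theorem~5.3 of~\cite{NOS} applies.
Second, that theorem rests on the topological dynamics of uniformly stable
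sets, in the tradition of Sacker and Sell~\cite{SS} and Shen and Yi~\cite{SY}:
flow extensions, fiber distality, continuity of the fibers and minimality of
omega-limit sets. Third, following~\cite{JZ}, the fiberwise infimum of the
omega-limit set is used to construct an auxiliary copy of the base lying below
it, and a continuation argument shows that the two sets coincide. An account
of this last step, for strongly order-preserving semiflows, is given by Cao and
Fu~\cite[Section~3]{CF}.

In this paper we prove the theorem of~\cite{MNO}, under its original
hypotheses, without the first two layers and without the auxiliary copy of the
base. We take any minimal subset of the omega-limit set and consider the
components in which the solutions in a generic fiber disagree. As the initial
datum is raised along a segment, the intermediate value theorem gives a
solution which stays asymptotically below the minimal set and touches it in
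one of these components. The separating property propagates the contact to a
backward semiorbit. Since this semiorbit is dense, the solutions agree in that
component after all. Hence the generic fiber is a point, and two applications
of uniform stability finish the proof. Besides the existence and uniqueness of
solutions, which the statement presupposes, we only need basic real analysis
and the existence of minimal sets.

Several ingredients are borrowed. The fiberwise infimum, the segment of
initial data and the backward use of the separating property come
from~\cite{JZ,NOS}. Moving a family of solutions until contact occurs is the
idea of the sliding method (see Berestycki and Nirenberg~\cite{BN}). Passing to
generic fibers by semicontinuity is standard in almost automorphic
dynamics~\cite{SY}. Proposition~\ref{allfibers} adapts the classical arguments
by which uniform stability passes to limit trajectories and keeps them apart
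in the past (see~\cite{SS,SY} and Cheban and Liu~\cite[Section~3]{CL}, where
the translation flow on entire trajectories is also used). What we believe to
be new is the contact argument of Proposition~\ref{onefiber}, which needs no
previous information on the minimal set and no invariant graph to compare it
with.

Section~\ref{prelim} fixes the notation, and Section~\ref{operator} contains
the only consequence of the stability of $D$ that we use. In
Section~\ref{monotone} we state the hypotheses on the equation and prove three
elementary lemmas. The theorem is proved in Section~\ref{covering}.
Section~\ref{separating}, which that proof does not need, shows that the
separating hypothesis can be omitted.

\section{Preliminaries}\label{prelim}
A nonempty compact invariant set of a continuous flow on a metric space is
{\em minimal\/} if it has no proper subset of the same kind. Each nonempty
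compact invariant set contains a minimal one. Each point of a minimal set has
the whole set as its omega-limit set and as its alpha-limit set. Throughout,
$(t,\w)\mapsto\w{\cdot}t$ is a minimal flow on a compact metric space $\Om$.

We recall two theorems of Baire. The continuity points of a semicontinuous
function $\Om\to\R$ form a residual set, and a countable intersection of
residual subsets of $\Om$ is nonempty.

We give $\R^m$ the maximum norm and the componentwise order. The compact-open
topology of $X=C((-\infty,0],\R^m)$ is defined by the metric
\[
\di(\varphi,\psi)=\sum_{n=1}^\infty\frac1{2^n}\,
\frac{\n{\varphi-\psi}_n}{1+\n{\varphi-\psi}_n}\,,\qquad
\n{\varphi}_n=\sup_{s\in[-n,0]}\n{\varphi(s)}\,.
\]
The bounded and uniformly continuous elements of $X$ form the Banach space
$BU$, with the supremum norm $\n{\cdot}_\infty$ and closed balls
$B_R=\{\varphi\in BU\mid\n{\varphi}_\infty\le R\}$. The segments of a function
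$x$ are $x_t(s)=x(t+s)$, $s\le0$.

Finally, we give $C(\R,\R^m)$ the compact-open topology and consider on
$\Om\times C(\R,\R^m)$ the continuous {\em translation flow}
\begin{equation}\label{shift}
(\w,x){\cdot}t=(\w{\cdot}t,\,x(t+\cdot))\,,\qquad t\in\R\,.
\end{equation}

\section{The neutral operator}\label{operator}
As in~\cite[Section~4]{MNO}, the operator $D=(D_1,\dots,D_m)\colon BU\to\R^m$ is
\begin{equation}\label{Dform}
D\varphi=\varphi(0)-\int_{-\infty}^0[d\nu(s)]\,\varphi(s)\,,
\end{equation}
where $\nu$ is an $m\times m$ matrix of real Borel measures with finite total
variation and no mass at $0$. Thus, using dominated convergence for the second
property,
\begin{itemize}
\item[(D1)] $D$ is a bounded linear operator;
\item[(D2)] $D$ is continuous for $\di$ on each ball $B_R$.
\end{itemize}

\begin{defi}
$D$ is {\em stable\/} if there is a continuous function $\kappa$ with
$\kappa(t)\to0$ as $t\to\infty$ such that, whenever $\varphi\in BU$ and
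$D\varphi=0$, the solution of $Dx_t=0$ $(t\ge0)$, $x_0=\varphi$, satisfies
$\n{x(t)}\le\kappa(t)\,\n{\varphi}_\infty$ for $t\ge0$.
\end{defi}

We assume from now on that $D$ is stable.

\begin{lema}\label{injective}
If $\varphi\in BU$ and $D\varphi_s=0$ for all $s\le0$, then $\varphi=0$.
Consequently, there is a constant function $\e\in BU$ with $D\e=(1,\dots,1)$.
\end{lema}
\begin{proof}
The solution $x$ of the homogeneous problem with $x_0=\varphi$ satisfies
$Dx_t=0$ on the whole line, and so do its translates. Starting at time $s-t$, we
get $\n{\varphi(s)}\le\kappa(t)\,\n{\varphi}_\infty$ for $s\le0\le t$, and we let
$t\to\infty$. In particular, $D$ is injective on the $m$-dimensional space of
constant functions, so it maps this space onto $\R^m$.
\end{proof}

We write $\varphi\le_D\psi$ if $D\varphi_s\le D\psi_s$ for all $s\le0$. With
$\widehat D\varphi(s)=D\varphi_s$, we denote the preimage $\widehat D^{-1}B_r$ by
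\[
C_r=\{\varphi\in BU\mid\n{D\varphi_s}\le r\text{ for all }s\le0\}\,.
\]
This set is convex, and $-r\e$ is its least element for $\le_D$.

\section{Monotone neutral equations}\label{monotone}
We study the family of NFDEs
\begin{equation}\label{NFDE}
\frac{d}{dt}Dz_t=F(\w{\cdot}t,z_t)\,,\qquad t\ge0\,,\quad\w\in\Om\,,
\end{equation}
where $F\colon\Om\times BU\to\R^m$ satisfies the hypotheses of~\cite{MNO}:
\begin{itemize}
\item[(F1)] For the norm of $BU$, $F$ is continuous, and locally Lipschitz in
its second variable.
\item[(F2)] $F$ is bounded on each set $\Om\times B_R$.
\item[(F3)] $F$ is continuous on each set $\Om\times B_R$ when $B_R$ carries
the metric $\di$.
\item[(F4)] $F_i(\w,\varphi)\le F_i(\w,\psi)$ whenever $\varphi\le_D\psi$ and
$D_i\varphi=D_i\psi$.
\end{itemize}
For each $(\w,\varphi)\in\Om\times BU$ there is a unique maximal solution
$z=z(\cdot,\w,\varphi)$ with $z_0=\varphi$ (see Wang and Wu~\cite{WW} and
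Wu~\cite{Wu}). We put $u(t,\w,\varphi)=z_t$.

The first lemma is the usual comparison argument for quasimonotone equations
(cf.\ Smith~\cite[Chapter~5]{Sm}), with the base point allowed to vary.

\begin{lema}\label{comparison}
Let $\w_n\to\w$, $\varphi\le_D\psi$ and $T\ge0$. If the solutions involved exist
up to time $T$, then
\[
\limsup_{n\to\infty}D_iu(T,\w_n,\varphi)\le D_iu(T,\w,\psi)\,,
\qquad i=1,\dots,m\,.
\]
In particular, $u(t,\w,\varphi)\le_Du(t,\w,\psi)$ as long as both are defined.
\end{lema}
\begin{proof}
Let $y=z(\cdot,\w,\psi)$. The set $\{y_t\mid0\le t\le T\}$ is compact for the
norm, so (F1) gives $L,\rho>0$ such that
$\n{F(\w',y_t+\theta\e)-F(\w',y_t)}\le L\theta$ for all $\w'\in\Om$,
$t\in[0,T]$ and $\theta\in[0,\rho]$. Let $h(t)=\eta\exp((L+2)t)$, with $\eta>0$
so small that $h(T)\le\rho$. For all large $n$ we have
$\n{F(\w_n{\cdot}t,y_t)-F(\w{\cdot}t,y_t)}\le\eta$ on $[0,T]$. For such an $n$,
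put $x=z(\cdot,\w_n,\varphi)$ and $g_i(t)=D_ix_t-D_iy_t-h(t)$.

All the $g_i$ are negative at $0$. Suppose that $t\in(0,T]$ is the first time
at which some $g_i$ vanishes, so that $g_i'(t)\ge0$. Since $h$ increases,
$x_t\le_Dy_t+h(t)\e$, and $D_i$ takes the same value on both sides. By (F4),
\[
g_i'(t)\le F_i(\w_n{\cdot}t,y_t+h(t)\e)-F_i(\w{\cdot}t,y_t)-h'(t)
\le Lh(t)+\eta-(L+2)h(t)<0\,,
\]
which is impossible. Hence $g_i(T)<0$ for all $i$, and we let $n\to\infty$ and
then $\eta\to0$. The last assertion follows from the case $\w_n=\w$.
\end{proof}

The trajectory of $(\w,\varphi)$ is {\em uniformly stable in\/} $S\subset BU$
if for each $\ep>0$ there is a $\delta>0$ such that, for $s\ge0$ and $\psi\in S$,
\[
\di(u(s,\w,\varphi),\psi)\le\delta\quad\Longrightarrow\quad
\di(u(s+t,\w,\varphi),u(t,\w{\cdot}s,\psi))\le\ep\ \text{ for all }t\ge0\,.
\]
The two remaining hypotheses of~\cite{MNO}, assumed until the end of
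Section~\ref{covering}, are the componentwise separating property and uniform
stability:
\begin{itemize}
\item[(F5)] If $\varphi\le_D\psi$ and $D_i\varphi<D_i\psi$, then
$D_iu(t,\w,\varphi)<D_iu(t,\w,\psi)$ for all $\w\in\Om$ and all $t\ge0$ at
which both sides are defined.
\item[(F6)] For some $r>0$, every trajectory starting in $\Om\times C_r$ is
relatively compact for the product metric topology and is uniformly stable in
$C_{r'}$ for all $r'>r$.
\end{itemize}
We fix this $r$. Only uniform stability in the smaller set $C_r$ will be used.

For $(\w,\varphi)\in\Om\times C_r$, the {\em omega-limit set\/}
$\mathcal O(\w,\varphi)$ consists of the limits, for the product metric, of the
sequences $(\w{\cdot}t_n,u(t_n,\w,\varphi))$ with $t_n\to\infty$. It is
convenient to describe it by means of entire solutions.

\begin{lema}\label{limits}
Let $(\w,\varphi)\in\Om\times C_r$ and $z=z(\cdot,\w,\varphi)$. Then $z$ is
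bounded, say by $R$, and the orbit of $(\w,z)$ for the flow~\eqref{shift} is
relatively compact. Let $\Lambda(\w,\varphi)$ be its omega-limit set for this
flow. Each $(\w^*,z^*)\in\Lambda(\w,\varphi)$ satisfies
\[
z^*_s\in B_R\quad\text{and}\quad z^*_{s+t}=u(t,\w^*{\cdot}s,z^*_s)
\qquad\text{for }s\in\R\,,\ t\ge0\,,
\]
and $\mathcal O(\w,\varphi)=\{(\w^*,z^*_0)\mid(\w^*,z^*)\in\Lambda(\w,\varphi)\}$.
\end{lema}
\begin{proof}
By (F6) and the Arzel\`a--Ascoli theorem, the segments $z_t$, $t\ge0$, are
uniformly bounded and equicontinuous on $[-1,0]$. Since $z_0\in BU$, the
function $z$ is bounded and uniformly continuous on $\R$. Its translates are
therefore relatively compact, and their limits have the same bound and modulus
of continuity. This also gives the formula for $\mathcal O(\w,\varphi)$. If
$(\w,z){\cdot}t_n\to(\w^*,z^*)$ with $t_n\to\infty$, then (D2), (F2), (F3) and
dominated convergence let us pass to the limit in
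\[
Dz_{t_n+s+t}-Dz_{t_n+s}
=\int_s^{s+t}F(\w{\cdot}(t_n+\tau),z_{t_n+\tau})\,d\tau\,.
\]
Thus $z^*$ solves the equation corresponding to $\w^*$ on the whole line.
\end{proof}

Next we express uniform stability in terms of the values of $D$.

\begin{lema}\label{stability}
Let $(\w,\varphi)\in\Om\times C_r$, $z=z(\cdot,\w,\varphi)$ and $R,\ep>0$. There
is a $\delta>0$ such that, if $s\ge0$, $\psi\in C_r\cap B_R$ and
$\di(z_s,\psi)\le\delta$, then
\[
\n{Dz_{s+t}-Du(t,\w{\cdot}s,\psi)}\le\ep\quad\text{for all }t\ge0\,.
\]
\end{lema}
\begin{proof}
Let $R'=R+1+\sup_{t\in\R}\n{z(t)}$. By (D2) there is an $\eta\in(0,1/2]$ such
that $\n{D\xi}\le\ep$ if $\xi\in B_{R'}$ and $\di(\xi,0)\le\eta$. Take the
$\delta$ which (F6) associates with $\eta$, and put
$y=z(s+\cdot)-z(\cdot,\w{\cdot}s,\psi)$. For $t\ge0$ we have
$\n{y(t)}/(1+\n{y(t)})\le\di(y_t,0)\le\eta$, so $\n{y(t)}\le1$. Hence
$y_t\in B_{R'}$ and $\n{Dy_t}\le\ep$.
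\end{proof}

\section{The 1-covering property}\label{covering}
We fix $(\bar\w,\bar\varphi)\in\Om\times C_r$ with
$\mathcal O(\bar\w,\bar\varphi)\subset\Om\times C_r$, and a minimal set
$M\subset\Lambda(\bar\w,\bar\varphi)$ for the flow~\eqref{shift}. Its fibers
$M_\w=\{x\mid(\w,x)\in M\}$ are nonempty because $\Om$ is minimal. By
Lemma~\ref{limits}, they consist of entire solutions whose segments all lie in
$C_r\cap B_R$, for a fixed $R$.

\begin{prop}\label{onefiber}
There is an $\w\in\Om$ such that $M_\w$ is a single point.
\end{prop}
\begin{proof}
For $i=1,\dots,m$ and $\w\in\Om$ we define
\[
a_i(\w)=\min_{x\in M_\w}D_ix_0\,,\qquad
b_i(\w)=\inf_U\,\sup_{\w'\in U}a_i(\w')\,,
\]
where $U$ runs over the neighborhoods of $\w$. By invariance,
$a_i(\w{\cdot}t)=\min_{x\in M_\w}D_ix_t$ for all $t\in\R$. The function $a_i$ is
lower semicontinuous, by (D2) and the compactness of $M$. The function $b_i$ is
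upper semicontinuous, and it equals $a_i$ wherever $a_i$ is continuous. Baire's
theorems therefore allow us to fix an $\w$ such that
\begin{equation}\label{generic}
a_i(\w{\cdot}t)=b_i(\w{\cdot}t)\quad\text{for all }t\in\Q\text{ and all }i\,.
\end{equation}
Let $J$ be the set of indices $i$ for which the functions $t\mapsto D_ix_t$,
$x\in M_\w$, do not all coincide on $\R$. By Lemma~\ref{injective}, it suffices
to show that $J$ is empty. Suppose that it is not.

We first find a solution which touches $M$ from below. Choose $x\in M_\w$ and,
for $\lambda\in[0,1]$, put
\begin{gather*}
\varphi^\lambda=\lambda x_0-(1-\lambda)\,r\e\in C_r\,,\qquad
v^\lambda=z(\cdot,\w,\varphi^\lambda)\,,\\
f(\lambda)=\max_{i\in J}\,\limsup_{t\to\infty}
\big(D_iv^\lambda_t-a_i(\w{\cdot}t)\big)\,.
\end{gather*}
Lemma~\ref{stability}, with $s=0$, shows that $f$ is continuous. Since
$\varphi^0\le_Dy_0$ for every $y\in M_\w$, Lemma~\ref{comparison} gives
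$f(0)\le0$. Since $v^1=x$, we have $f(1)\ge0$. So $f(\lambda)=0$ for some
$\lambda$, and we write $v=v^\lambda$. For $j\notin J$ and $t\ge0$, the inequality
$\varphi^\lambda\le_Dx_0$ gives $D_jv_t\le D_jx_t=a_j(\w{\cdot}t)$. Therefore
\begin{equation}\label{below}
\limsup_{t\to\infty}\big(D_jv_t-a_j(\w{\cdot}t)\big)\le0
\quad\text{for all }j=1,\dots,m\,,
\end{equation}
and equality holds for some index $i\in J$.

For this $i$, take $t_n\to\infty$ and $x^n\in M_\w$ with
$D_iv_{t_n}-D_ix^n_{t_n}\to0$. Along a subsequence,
\[
(\w,v){\cdot}t_n\to(\w^*,v^*)\in\Lambda(\w,\varphi^\lambda)\,,\qquad
(\w,x^n){\cdot}t_n\to(\w^*,x^*)\in M\,,
\]
and $D_iv^*_0=D_ix^*_0$. For each $s\in\R$ and each $j$, \eqref{below} yields
\[
D_jv^*_s\le\limsup_{n\to\infty}a_j(\w{\cdot}(t_n+s))
\le\min\{D_jx^*_s,\ b_j(\w^*{\cdot}s)\}\,.
\]
In particular, $v^*_s\le_Dx^*_s$ for all $s$. If $D_iv^*_s<D_ix^*_s$ for some
$s<0$, then (F5) would give $D_iv^*_0<D_ix^*_0$. Hence
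\[
D_ix^*_s=D_iv^*_s\le b_i(\w^*{\cdot}s)\quad\text{for all }s\le0\,.
\]

Thus the closed set $\{(\w',y)\in M\mid D_iy_0\le b_i(\w')\}$ contains the
backward semiorbit of $(\w^*,x^*)$, and by minimality it is all of $M$. Now
\eqref{generic} shows that $D_iy_t=a_i(\w{\cdot}t)$ for all $y\in M_\w$ and
$t\in\Q$. The continuous functions $t\mapsto D_iy_t$, $y\in M_\w$, therefore
coincide on $\R$, which contradicts $i\in J$.
\end{proof}

Uniform stability extends the conclusion to the remaining fibers.

\begin{prop}\label{allfibers}
Every fiber of $M$ is a single point.
\end{prop}
\begin{proof}
Let $M_\w=\{x\}$, and let $y,\wt y\in M_{\w'}$ for some $\w'\in\Om$. Given
$\ep>0$, take $\delta$ from Lemma~\ref{stability} for $(\w,x_0)$. There are
$s_k\to-\infty$ with $\w'{\cdot}s_k\to\w$. Since $M$ is compact and
$M_\w=\{x\}$, both $(\w',y){\cdot}s_k$ and $(\w',\wt y){\cdot}s_k$ tend to
$(\w,x)$. So we can fix $T>0$ with $\di(y_{-T},\wt y_{-T})<\delta$.

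By minimality, $(\w,x){\cdot}t_n\to(\w',y){\cdot}(-T)$ for some $t_n\to\infty$.
For large $n$ we have $\di(x_{t_n},\wt y_{-T})<\delta$, and hence
\[
D_ix_{t_n+T}\le D_iu(T,\w{\cdot}t_n,\wt y_{-T})+\ep\,,\qquad i=1,\dots,m\,.
\]
As $n\to\infty$, Lemma~\ref{comparison} with $\varphi=\psi=\wt y_{-T}$ gives
$D_iy_0\le D_i\wt y_0+\ep$. Since $\ep$ is arbitrary and $y$, $\wt y$ can be
interchanged, $Dy_0=D\wt y_0$. The same holds in the fiber over each
$\w'{\cdot}t$, so $Dy_t=D\wt y_t$ for all $t\in\R$, and $y=\wt y$ by
Lemma~\ref{injective}.
\end{proof}

We can now prove Theorem~4.6 of~\cite{MNO}.

\begin{teor}\label{copies}
Let $D$ be stable and let {\rm(F1--F6)} hold. Suppose that
$(\bar\w,\bar\varphi)\in\Om\times\widehat D^{-1}B_r$ and that
$K=\mathcal O(\bar\w,\bar\varphi)\subset\Om\times\widehat D^{-1}B_r$. Then there
is a map $c\colon\Om\to BU$, continuous for the compact-open topology, such that
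$c(\w{\cdot}t)=u(t,\w,c(\w))$ for all $\w\in\Om$ and $t\ge0$,
\[
K=\{(\w,c(\w))\mid\w\in\Om\}\,,\qquad\text{and}\qquad
\lim_{t\to\infty}\di(u(t,\bar\w,\bar\varphi),c(\bar\w{\cdot}t))=0\,.
\]
\end{teor}
\begin{proof}
By Proposition~\ref{allfibers}, the projection $M\to\Om$ is a continuous
bijection of compact metric spaces, hence a homeomorphism. Write
$M_\w=\{x^\w\}$ and $c(\w)=x^\w_0\in C_r$. Then $c$ is continuous, its graph
lies in $K$, and $c(\w{\cdot}t)=x^\w_t=u(t,\w,c(\w))$.

Take $t_n\to\infty$ such that $(\bar\w{\cdot}t_n,u(t_n,\bar\w,\bar\varphi))$
tends to a point of this graph. By the continuity of $c$,
$\di(u(t_n,\bar\w,\bar\varphi),c(\bar\w{\cdot}t_n))\to0$. Given $\ep>0$, we
apply the uniform stability of the trajectory of $(\bar\w,\bar\varphi)$ with
$s=t_n$ and $\psi=c(\bar\w{\cdot}t_n)$, for one large $n$. It gives
$\di(u(t,\bar\w,\bar\varphi),c(\bar\w{\cdot}t))\le\ep$ for all $t\ge t_n$. This
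proves the convergence, which in turn shows that $K$ lies in the graph of $c$.
\end{proof}

\begin{nota}
Hypothesis (F5) was applied only to the entire solutions $v^*$ and $x^*$, so the
refinement in~\cite[Remark~4.7]{MNO} is also covered. Moreover,
Proposition~\ref{onefiber} uses stability only at the initial time $s=0$. Thus
$M$ is still an almost automorphic extension of the base if uniform stability
is weakened to Lyapunov stability in (F6).
\end{nota}

\section{The separating property}\label{separating}
For linear quasimonotone retarded equations, it is known that a component of a
nonnegative solution stays positive once it is positive
(see~\cite[Chapter~5]{Sm}). The same differential inequality is available
for~\eqref{NFDE}, so (F5) may be deleted from the hypotheses of
Theorem~\ref{copies}.

\begin{prop}
If $D$ is stable, then {\rm(F1)} and {\rm(F4)} imply {\rm(F5)}.
\end{prop}
\begin{proof}
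Let $Y\subset BU$ be the closed subspace of functions which vanish on
$(-\infty,-\ell]$. It is invariant under $\widehat D$. Since $\nu$ has no mass at
$0$, \eqref{Dform} shows that $\n{I-\widehat D}\le1/2$ on $Y$ if $\ell>0$ is
small. Then $\widehat D|_Y$ has an inverse of norm at most $2$.

Let $x=z(\cdot,\w,\varphi)$ and $y=z(\cdot,\w,\psi)$, with $\varphi$, $\psi$ and
$i$ as in (F5), and let $g(t)=D_iy_t-D_ix_t$. We have $g(0)>0$, and
$x_t\le_Dy_t$ by Lemma~\ref{comparison}. Suppose that $g$ has a first positive
zero $T$. For $t\in[0,T]$, let $p\in Y$ be the function with
\[
D_ip_s=\min\{g(t+s),g(t)\}\,\max\{0,1+s/\ell\}\,,\qquad
D_jp_s=0\quad(j\ne i)
\]
for $s\le0$. Then $\n{p}_\infty\le2g(t)$, $x_t+p\le_Dy_t$ and
$D_i(x_t+p)=D_iy_t$. Let $L$ be a Lipschitz constant for $F$ near
$(\w{\cdot}T,x_T)$. For $t$ close to $T$, (F4) gives
\[
g'(t)\ge F_i(\w{\cdot}t,x_t+p)-F_i(\w{\cdot}t,x_t)\ge-2Lg(t)\,.
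\]
As $g>0$ on $[0,T)$, this implies $g(T)>0$, a contradiction.
\end{proof}

\end{document}
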